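\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\MON}{\mathtt{MON}}

\title{Property Testing on Product Distributions:\\ Optimal Bounds without Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty, Dixit, Jha and Seshadhri proved that every bounded derivative property of functions $f:[n]^d\to\R$, including monotonicity and Lipschitz continuity, can be tested over a product distribution $\cD$ with $100\eps^{-1}\Delta^*(\cD)$ queries. Here $\Delta^*(\cD)$ is the total expected depth of optimal binary search trees for the marginals. The difficult part of their proof is a dimension reduction theorem, obtained from alternating paths in weighted matchings.

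We prove that theorem in about a page, with the same constant and directly for all product distributions. The idea is to take a function with the property that is nearest to $f$ in $L_1$, and to clip $f$ to a thin band around it. This turns Hamming distance into $L_1$ distance, where dimension reduction follows by exchanging a minimum and a maximum. We also give a short proof of their matching lower bound for adaptive testers. The paper is self-contained.
\end{abstract}

\section{Introduction}

A property tester reads a few values of a function and decides whether it has a given property or must be changed on a set of probability more than $\eps$ to acquire it. For functions on the hypergrid $[n]^d$, a natural strategy is to pick a random axis-parallel line and test the function there. To justify this, one must show that a function that is far from the property is also noticeably far from it on the average line. Such a statement is called a \emph{dimension reduction}.

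Chakrabarty, Dixit, Jha and Seshadhri~\cite{CDJS} proved an optimal dimension reduction for all bounded derivative properties and all product distributions. They used it to determine the query complexity of these properties in terms of search trees. This paper gives simpler proofs of their results.

\paragraph{Previous Work.}
For Boolean monotonicity, dimension reduction follows by sorting the function along one dimension after another~\cite{GGLRS,DGLRRS}. For real-valued functions, sorting can change many more values than necessary, and the early bounds lost a factor that depended on the range~\cite{DGLRRS} or was exponential in $d$~\cite{AC,HK}. Chakrabarty and Seshadhri~\cite{CS13} obtained optimal testers for the uniform distribution by analyzing alternating paths in a maximum weight matching of violated pairs.

The proof in~\cite{CDJS} extends that analysis. It encodes the property by a quasimetric and builds $d+1$ extremal matchings in the violation graph. An induction along alternating paths, with four separate exchange arguments, shows when these matchings can avoid crossing a dimension. General product distributions are then simulated by the uniform distribution on a larger grid. We know of no other proof at this level of generality. The argument below needs none of these constructions.

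\subsection{Bounded Derivative Properties}

The definitions are those of~\cite{CDJS}. Let $n\ge2$ and $[n]=\{1,\dots,n\}$. For $f:[n]^d\to\R$ and $x_r<n$, put $\partial_rf(x)=f(x+\mathbf e_r)-f(x)$.

\begin{definition}
A \emph{bounding family} $\B$ consists of functions $l_r:[n-1]\to\R$ and $u_r:[n-1]\to\R\cup\{\infty\}$, for $r\in[d]$, with $l_r<u_r$. The property $\cP=\cP(\B)$ is the set of $f:[n]^d\to\R$ such that
\begin{equation}\label{eq:bounds}
l_r(x_r)\le\partial_rf(x)\le u_r(x_r)\qquad\text{whenever }x_r<n
\end{equation}
holds for every $r\in[d]$.
\end{definition}

Monotonicity, written $\MON$, is the case $l_r=0$, $u_r=\infty$. The $c$-Lipschitz property is the case $l_r=-c$, $u_r=c$.

Throughout, $\cD=\prod_r\cD_r$ is a product distribution on $[n]^d$. Its mass function is $\mu$, that of $\cD_r$ is $\mu_r$, and $\cD_{-r}=\prod_{i\ne r}\cD_i$. We write $\dist_\cD(f,g)=\mu\{x:f(x)\ne g(x)\}$. The distance from $f$ to a set of functions is the minimum over its members.

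\begin{definition}
Let $0<\eps<1$. A \emph{tester} for $\cP$ with respect to $\cD$ queries values of $f$. It accepts with probability more than $2/3$ when $f\in\cP$, and rejects with probability more than $2/3$ when $\dist_\cD(f,\cP)>\eps$. It is \emph{one-sided} if it never rejects a member of $\cP$, and \emph{non-adaptive} if it chooses all queries in advance.
\end{definition}

\subsection{Main Results}

The four theorems of this introduction are due to~\cite{CDJS}; our contribution is the proofs. For a binary search tree (BST) $T$ on $[n]$, let $\Delta(T;\cD_r)$ be the expected depth of a node drawn from $\cD_r$, the root having depth $0$. Set $\Delta^*(\cD)=\sum_r\min_T\Delta(T;\cD_r)$.

\begin{theorem}[Main upper bound]\label{thm:upper}
For every bounding family $\B$ and product distribution $\cD$, the property $\cP(\B)$ has a one-sided, non-adaptive tester that makes at most $100\eps^{-1}\Delta^*(\cD)$ queries. The queries do not depend on $\B$.
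\end{theorem}

The same proof covers the case where $\cD$ is available only through samples.

\begin{theorem}\label{thm:free}
Over an unknown product distribution, $\cP(\B)$ has a one-sided, non-adaptive tester that makes at most $100\eps^{-1}d\log_2n$ queries.
\end{theorem}

Call $\cD$ \emph{$(\eta,\rho)$-stable} if every product distribution $\cD'$ within total variation distance $\eta$ of $\cD$ has $\Delta^*(\cD')\ge\rho\Delta^*(\cD)$.

\begin{theorem}[Main lower bound]\label{thm:lower}
Let $\B$ be any bounding family and let $\cD$ be $(8\eps,\rho)$-stable. Every tester for $\cP(\B)$ with proximity parameter $\eps$, even an adaptive two-sided one, needs at least $\rho\Delta^*(\cD)/32$ queries.
\end{theorem}

In~\cite{CDJS} this is stated with $\Theta(\eps)$ in place of $8\eps$ and with an unspecified constant in place of $1/32$.

\subsection{Technical highlights}

\textbf{Optimal dimension reduction.}
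An \emph{$r$-line} is obtained by fixing all coordinates except the $r$th. Let
\[
\dist^r_\cD(f,\cP)=\E_{\ell\sim\cD_{-r}}\big[\dist_{\cD_r}(f|_\ell,\cP)\big],
\]
where on an $r$-line $\cP$ refers to the bounds $l_r,u_r$.

\begin{theorem}[Dimension reduction]\label{thm:dimred}
For every $\B$, every product distribution $\cD$ and every $f:[n]^d\to\R$,
\[
\dist_\cD(f,\cP)\le4\sum_{r=1}^d\dist^r_\cD(f,\cP).
\]
\end{theorem}

Our proof has two steps, each costing a factor $2$. The first is the same inequality for $L_1$ distance. Nearest points in $L_1$ can be chosen in an order-preserving way, so repairing some dimensions need not spoil another one.

The second step returns to Hamming distance. Let $g\in\cP$ be nearest to $f$ in $L_1$, and clip $f$ to the band $[g-\delta,g+\delta]$ for a small $\delta$. The function $g$ is still nearest, and every nonzero error now has size exactly $\delta$. So the $L_1$ distance of the clipped function simply counts the errors. On the other hand, every repair of $f$ along lines can be clipped too, after which it costs at most $2\delta$ per changed point.

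\smallskip\noindent
\textbf{Search trees.}
The tester is that of~\cite{CDJS}, which builds on the binary search test of~\cite{EKKRV}. We include its short analysis for completeness.

\smallskip\noindent
\textbf{Lower bounds.}
The proof in~\cite{CDJS} passes to comparison-based testers by Ramsey theory~\cite{Fis,CS14}, treats the hypercube separately, and packs levels of the search trees into disjoint groups of suitable mass. We instead reverse each level independently at random. Chebyshev's inequality gives the right rate, and a reflection shows that the result is far from monotone. Random digits, an idea of Belovs~\cite{Bel}, take the place of Ramsey theory. The median trees, the reduction to monotonicity, and the count of levels exposed by a query set are adapted from~\cite{CDJS,CS14}.

\subsection{Other Related Work}

The $L_1$ inequality in our first step (Lemma~\ref{lem:l1}) is not new. Berman, Raskhodnikova and Yaroslavtsev~\cite{BRY} gave uniform-distribution versions for monotonicity and the Lipschitz property. Dixit~\cite{Dix} gave it for bounded derivative properties, but his proof invokes the alternating path theorem of~\cite{CDJS}. We keep the dimension-by-dimension telescoping of~\cite{CDJS,Dix} and replace that theorem by Lemma~\ref{lem:keep}.

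The exchange of minimum and maximum in that lemma is a standard argument from lattice optimization~\cite{Top}. Repairing one dimension without spoiling the others is the principle behind the sorting arguments cited above, the smoothing operator of~\cite{AJMR}, and the work of Ferreira Pinto~\cite{Fer23,Fer24}.

For monotonicity, Black, Kalemaj and Raskhodnikova~\cite{BKR} reduce real-valued Hamming inequalities to Boolean ones, using a decomposition built from a matching. We have not seen our clipping reduction in earlier work.

\paragraph{Note to the reader.}
Sections~\ref{sec:lattice} and~\ref{sec:dimred} prove Theorem~\ref{thm:dimred}, and Section~\ref{sec:ub} deduces Theorems~\ref{thm:upper} and~\ref{thm:free}. Section~\ref{sec:lb} proves Theorem~\ref{thm:lower} and can be read on its own.

\section{Lattices induced by a Bounding Family}\label{sec:lattice}

For $S\subseteq[d]$, let $\cP_S$ be the set of functions that satisfy~\eqref{eq:bounds} for every $r\in S$. Thus $\cP_{[d]}=\cP$, and $\cP_\emptyset$ contains all functions. Distinct $r$-lines can be repaired independently, so
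\[
\dist^r_\cD(f,\cP)=\dist_\cD(f,\cP_{\{r\}}).
\]
We write $\vee$ and $\wedge$ for pointwise maximum and minimum.

\begin{lemma}\label{lem:lattice}
The set $\cP_S$ is nonempty and topologically closed. If $g,h\in\cP_S$ and $c\in\R$, then $g+c$, $g\vee h$ and $g\wedge h$ belong to $\cP_S$.
\end{lemma}

\begin{proof}
The set contains $x\mapsto\sum_r\sum_{t<x_r}l_r(t)$. It is defined by inequalities of the form $g(x)\le g(y)+\gamma$, and each of these is preserved by limits, by adding a constant, and by $\vee$ and $\wedge$.
\end{proof}

\section{The Dimension Reduction Theorem}\label{sec:dimred}

We may assume that $\cD$ has full support. Indeed, each distance in Theorem~\ref{thm:dimred} is the minimum of $\mu(X)$ over a finite family of sets $X$ that does not depend on $\cD$. Both sides are therefore continuous in the marginals.

Then $\|f\|=\E_{x\sim\cD}|f(x)|$ is a norm, and in this section \emph{nearest} always refers to this norm. Define
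\[
\lambda_S(f)=\min_{g\in\cP_S}\|f-g\|.
\]
The minimum is attained by Lemma~\ref{lem:lattice}, and the triangle inequality gives
\begin{equation}\label{eq:tri}
|\lambda_S(f)-\lambda_S(h)|\le\|f-h\|.
\end{equation}
The next lemma, proved in Section~\ref{sec:keep}, says that a dimension that is already correct can be kept correct at no cost.

\begin{lemma}\label{lem:keep}
If $r\notin S$ and $h\in\cP_{\{r\}}$, then $\lambda_{S\cup\{r\}}(h)=\lambda_S(h)$.
\end{lemma}

\begin{lemma}[Dimension reduction in $L_1$]\label{lem:l1}
Every $f$ satisfies $\lambda_{[d]}(f)\le2\sum_{r=1}^d\lambda_{\{r\}}(f)$.
\end{lemma}

\begin{proof}
Fix $r$ and let $h\in\cP_{\{r\}}$ be nearest to $f$. By~\eqref{eq:tri}, Lemma~\ref{lem:keep}, and~\eqref{eq:tri} again,
\[
\lambda_{[r]}(f)\le\lambda_{[r]}(h)+\|f-h\|=\lambda_{[r-1]}(h)+\|f-h\|\le\lambda_{[r-1]}(f)+2\lambda_{\{r\}}(f).
\]
Sum over $r$ and use $\lambda_\emptyset(f)=0$.
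\end{proof}

\subsection{Reducing from Hamming distance to $L_1$}

\begin{proof}[Proof of Theorem~\ref{thm:dimred}]
Let $g\in\cP$ be nearest to $f$. Choose $\delta>0$ no larger than any nonzero value of $|f-g|$. For any function $h$, define its \emph{clipping}
\[
\widehat h=(g-\delta)\vee\big(h\wedge(g+\delta)\big).
\]

At each point $\widehat f$ lies between $g$ and $f$, and $|\widehat f-g|=\delta$ wherever $f\ne g$. Hence, by~\eqref{eq:tri},
\begin{equation}\label{eq:global}
\lambda_{[d]}(\widehat f\,)\ge\|f-g\|-\|f-\widehat f\|=\|\widehat f-g\|=\delta\cdot\dist_\cD(f,g).
\end{equation}

Now fix $r$ and take $h\in\cP_{\{r\}}$ with $\dist_\cD(f,h)=\dist^r_\cD(f,\cP)$. Since $g$ and $h$ both lie in $\cP_{\{r\}}$, so does $\widehat h$, by Lemma~\ref{lem:lattice}. The functions $\widehat f$ and $\widehat h$ agree wherever $f$ and $h$ agree, and they differ by at most $2\delta$ elsewhere. Hence
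\begin{equation}\label{eq:local}
\lambda_{\{r\}}(\widehat f\,)\le\|\widehat f-\widehat h\|\le2\delta\cdot\dist^r_\cD(f,\cP).
\end{equation}

Apply Lemma~\ref{lem:l1} to $\widehat f$, insert~\eqref{eq:global} and~\eqref{eq:local}, and divide by $\delta$. This gives $\dist_\cD(f,g)\le4\sum_r\dist^r_\cD(f,\cP)$, and $g\in\cP$.
\end{proof}

\subsection{A correct dimension stays correct}\label{sec:keep}

\begin{proof}[Proof of Lemma~\ref{lem:keep}]
It suffices to find a nearest point to $h$ in $\cP_S$ that also lies in $\cP_{\{r\}}$. For a function $g$ and $t\in[n]$, let $g_t$ be the slice of $g$ at $x_r=t$. We view it as a function of the other coordinates, with norms and means taken under $\cD_{-r}$. Let $\cL$ be the set of functions of those coordinates that satisfy the bounds in the dimensions of $S$. Lemma~\ref{lem:lattice} applies to $\cL$. We have $g\in\cP_S$ exactly when every $g_t$ lies in $\cL$. Since $\cD$ is a product,
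\[
\|h-g\|=\sum_t\mu_r(t)\,\|h_t-g_t\|.
\]
The points of $\cL$ nearest to $h_t$ form a nonempty compact set. Let $g_t$ be one of them with the \emph{largest mean}. The resulting $g$ is nearest to $h$ in $\cP_S$. We claim that for all $s,t\in[n]$ and $c\in\R$,
\begin{equation}\label{eq:order}
h_s-c\le h_t\quad\Longrightarrow\quad g_s-c\le g_t.
\end{equation}
The bounds in dimension $r$ are inequalities of exactly this form between adjacent slices. So~\eqref{eq:order} gives $g\in\cP_{\{r\}}$, as required.

To prove~\eqref{eq:order}, put $a=h_s-c$, $a'=h_t$, $p=g_s-c$ and $p'=g_t$. Then $a\le a'$, and $p$ and $p'$ are nearest in $\cL$ to $a$ and $a'$ respectively. Pointwise,
\[
|a-(p\wedge p')|+|a'-(p\vee p')|\le|a-p|+|a'-p'|.
\]
This is an equality where $p\le p'$. Where $p>p'$, it holds because $z\mapsto|z-p'|-|z-p|$ is nondecreasing. Take expectations. Since $p\wedge p'\in\cL$, we have $\|a-(p\wedge p')\|\ge\|a-p\|$, and therefore $\|a'-(p\vee p')\|\le\|a'-p'\|$. So $p\vee p'\in\cL$ is also nearest to $a'$. But $p\vee p'\ge p'$, and $p'$ has the largest mean. Thus $p\vee p'=p'$, that is, $p\le p'$.
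\end{proof}

\section{Search Trees and Bounded Derivative Property Testing}\label{sec:ub}

\subsection{Testers for the Line}

Fix a dimension $r$, a function $\varphi:[n]\to\R$ and a BST $T$ on $[n]$. Call two points $s<t$ \emph{consistent} if
\[
\sum_{i=s}^{t-1}l_r(i)\le\varphi(t)-\varphi(s)\le\sum_{i=s}^{t-1}u_r(i).
\]
If $\varphi\in\cP$, all pairs are consistent.

\begin{framed}\noindent
\textbf{Line test at $v\in[n]$.} If $v$ is the root of $T$, accept without querying. Otherwise query $\varphi$ at $v$ and its ancestors, and reject if $v$ is inconsistent with one of them.
\end{framed}

\begin{lemma}\label{lem:line}
For $v\sim\cD_r$, the line test rejects with probability at least $\dist_{\cD_r}(\varphi,\cP)$. Its expected number of queries is at most $2\Delta(T;\cD_r)$.
\end{lemma}

\begin{proof}
Let $K$ be the set of nodes at which the test accepts; it contains the root. Let $s<t$ be in $K$, with lowest common ancestor $z$, so that $s\le z\le t$. If $z\in\{s,t\}$, the test has checked that $s,t$ are consistent. Otherwise it has checked the pairs $s,z$ and $z,t$, and adding their inequalities shows the same.

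So between consecutive elements $s<t$ of $K$ we can choose increments in the intervals $[l_r(i),u_r(i)]$ that sum to $\varphi(t)-\varphi(s)$. Before the first element of $K$ and after the last, use the increments $l_r(i)$. This extends $\varphi|_K$ to a member of $\cP$, and so $\dist_{\cD_r}(\varphi,\cP)\le1-\mu_r(K)$.

A node of depth $j\ge1$ costs $j+1\le2j$ queries, and the root costs none.
\end{proof}

\subsection{Testers for the Hypergrid}

Fix BSTs $T_1,\dots,T_d$ and a number $\Delta\ge\sum_r\Delta(T_r;\cD_r)$.

\begin{framed}\noindent
\textbf{Hypergrid tester.} Draw $N=\lceil8d/\eps\rceil$ independent pairs $(x,r)$, with $x\sim\cD$ and $r$ uniform in $[d]$. Each pair specifies a \emph{trial}: the line test at $x_r$, with tree $T_r$, on the $r$-line through $x$. If the trials together call for more than $100\Delta/\eps$ queries, accept without querying. Otherwise run them all, and reject if any of them rejects.
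\end{framed}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:free}]
The tester is one-sided and non-adaptive. It makes at most $100\Delta/\eps$ queries, and they do not depend on $\B$.

Suppose $\dist_\cD(f,\cP)>\eps$. Given $r$, the line has distribution $\cD_{-r}$ and is independent of $x_r$. By Lemma~\ref{lem:line} and Theorem~\ref{thm:dimred}, a trial rejects with probability at least
\[
\frac1d\sum_r\dist^r_\cD(f,\cP)\ge\frac{\eps}{4d}.
\]
So the probability that no trial would reject is at most $e^{-2}<0.14$. Since $N\le9d/\eps$, the expected number of queries called for is at most $N\cdot2\Delta/d\le18\Delta/\eps$. By Markov's inequality, the budget is exceeded with probability at most $0.18$ (and with probability $0$ if $\Delta=0$). The tester thus accepts with probability less than $0.32<1/3$.

For Theorem~\ref{thm:upper}, take optimal trees and $\Delta=\Delta^*(\cD)$. For Theorem~\ref{thm:free}, take balanced trees and $\Delta=d\log_2n$. The tester then uses $\cD$ only to draw its $N$ samples.
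\end{proof}

\section{Lower Bounds}\label{sec:lb}

We now prove Theorem~\ref{thm:lower}. We may assume $\rho\Delta^*(\cD)>0$. This forces $8\eps<1$, since a point mass is a product distribution with $\Delta^*=0$.

\subsection{Reduction from monotonicity}

Let $b(x)=\sum_r\sum_{t<x_r}l_r(t)$, and fix a real $\theta>0$ with $\theta\le u_r(t)-l_r(t)$ for all $r,t$. Given $f:[n]^d\to[0,1]$, put $F=b+\theta f$. If $f$ is monotone, then $0\le\partial_rf\le1$, so $F\in\cP$. For any $G\in\cP$, the function $(G-b)/\theta$ is monotone, and it agrees with $f$ exactly where $G$ agrees with $F$. So $\dist_\cD(F,\cP)\ge\dist_\cD(f,\MON)$. A query to $F$ costs one query to $f$. It therefore suffices to prove the bound for monotonicity of functions with values in $[0,1]$.

\subsection{Stability and deep points}

Let $T_r$ be a \emph{median BST} for $\cD_r$~\cite{Meh}. The root of each subtree is a weighted median of its elements, so each of its two child subtrees has at most half of its mass. Let $Z_r(x)$ be the depth of $x_r$ in $T_r$, and let $Z=\sum_rZ_r$.

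\begin{lemma}\label{lem:deep}
There is an integer $k\ge\rho\Delta^*(\cD)/4$ with $\Pr_\cD[Z\ge k]>4\eps$.
\end{lemma}

\begin{proof}
Let $k\ge0$ be the least integer with $\Pr_\cD[Z>k]\le4\eps$. Then $\Pr_\cD[Z\ge k]>4\eps$. Let $\cD'$ be $\cD$ conditioned on the event that $Z_r\le k$ for all $r$. This event contains $\{Z\le k\}$. So $\cD'$ is a product distribution within distance $4\eps$ of $\cD$, and $\Pr_{\cD'}[Z\le k]\ge1-4\eps>1/2$.

Put $\nu=\E_{\cD'}[Z]$. Under $\cD'$ the $Z_r$ are independent and lie in $[0,k]$, so $Z$ has variance at most $k\nu$. If $\nu>4k$, Chebyshev's inequality gives $\Pr_{\cD'}[Z\le k]\le k\nu/(\nu-k)^2\le4/9$, a contradiction. By stability, $\rho\Delta^*(\cD)\le\Delta^*(\cD')\le\nu\le4k$.
\end{proof}

Fix this $k$, and note that $k\ge1$.

\subsection{The hard functions}

Encode a node $v$ of $T_r$ by $n$ letters, indexed by $j=0,\dots,n-1$. Letter $j$ is $-1$ or $+1$ according as the path from the root to $v$ leaves depth $j$ to the left or to the right. It is $0$ if $v$ has depth at most $j$. For $x\in[n]^d$, concatenate the encodings of $x_1,\dots,x_d$ into a word $\sigma(x)$ of length $m=nd$. This word has $Z(x)$ nonzero letters. We refer to letter $j$ of the $r$th block as position $(r,j)$, and also number the positions $1,\dots,m$ in order.

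Two distinct points \emph{split at} the first position where their words differ. This position is $(r,j)$, where $r$ is the first coordinate in which they differ and $j$ is the depth of the lowest common ancestor of their $r$th coordinates. We use two facts.
\begin{itemize}
\item[(a)] If $x\le y$ coordinatewise and they split at $i$, then $\sigma_i(x)<\sigma_i(y)$. This is the search tree property.
\item[(b)] The pairs in a set $Q$ split at no more than $|Q|$ positions in total. Indeed, if the words are sorted lexicographically, any position at which a pair splits is also one at which a consecutive pair splits.
\end{itemize}

Let $M=100\cdot3^m$. For each word $w$ over $\{-1,0,1\}$ of length less than $m$, draw an independent uniform \emph{offset} $a_w\in\{0,\dots,M-1\}$. Given a set $R$ of \emph{reversed} positions, put $s_i=-1$ for $i\in R$ and $s_i=1$ otherwise. Define $f_R:[n]^d\to[0,1]$ by its digits in base $M$:
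\[
f_R(x)=\sum_{i=1}^mM^{-i}\Big(\big(a_{\sigma_1(x)\cdots\sigma_{i-1}(x)}+s_i\sigma_i(x)\big)\bmod M\Big).
\]
Call the offsets \emph{typical} if none equals $0$ or $M-1$. By a union bound, this has probability at least $0.99$. For typical offsets the reduction modulo $M$ has no effect. Then, if $x$ and $y$ split at $i$, the difference $f_R(y)-f_R(x)$ has the sign of $s_i(\sigma_i(y)-\sigma_i(x))$. By (a), $f_\emptyset$ is monotone, while $f_R$ violates monotonicity on every comparable pair that splits at a position in $R$.

\begin{lemma}\label{lem:far}
Let $X_R$ be the set of $x$ such that $\sigma_i(x)\ne0$ for some $i\in R$. For typical offsets, $\dist_\cD(f_R,\MON)\ge\mu(X_R)/2$.
\end{lemma}

\begin{proof}
Let $j_r$ be the least $j$ with $(r,j)\in R$, or $j_r=n$ if there is none. Then $x\in X_R$ exactly when $Z_r(x)>j_r$ for some $r$.

Cut $[0,1]$ into consecutive intervals of lengths $\mu_r(1),\dots,\mu_r(n)$, and let $\xi_r(t)$ be the index of the interval containing $t$. We ignore sets of measure zero. The coordinatewise map $\xi:[0,1]^d\to[n]^d$ sends Lebesgue measure to $\cD$. Each subtree of $T_r$ rooted at depth $j_r$ occupies an interval of $[0,1]$. Let $\tau_r$ reflect each such interval about its midpoint and fix all other points. Put
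\[
E_r=\{t:\xi_r(\tau_r(t))\ne\xi_r(t)\},
\]
a set that $\tau_r$ maps to itself.

By the median property, in each reflected interval the left child subtree lies in the left half and the right child subtree lies in the right half. So the reflection moves every point of a child subtree out of that child subtree. Consequently $E_r$ contains every $t$ for which $\xi_r(t)$ has depth greater than $j_r$. Moreover, for every $t\in E_r$, the nodes $\xi_r(t)$ and $\xi_r(\tau_r(t))$ have their lowest common ancestor at depth $j_r$.

Let $E$ be the set of $t\in[0,1]^d$ with $t_r\in E_r$ for some $r$. It has measure at least $\mu(X_R)$. For $t\in E$, obtain $\tau(t)$ by applying $\tau_r$ to the first such coordinate. Then $\tau$ is a measure-preserving involution of $E$. The points $\xi(t)$ and $\xi(\tau(t))$ differ in just one coordinate, so they are comparable, and they split at $(r,j_r)\in R$. Every monotone function therefore differs from $f_R$ at one of them. Hence it differs from $f_R$ at $\xi(t)$ for at least half of $E$.
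\end{proof}

\begin{lemma}\label{lem:same}
Fix $R$ and a set $Q\subseteq[n]^d$ in which no pair splits at a position in $R$. Over the choice of offsets, $f_R|_Q$ and $f_\emptyset|_Q$ have the same distribution.
\end{lemma}

\begin{proof}
Let $i\in R$, and let $w$ be the prefix of length $i-1$ of $\sigma(x)$ for some $x\in Q$. All points of $Q$ with prefix $w$ have the same next letter $c_w$. Replace $a_w$ by $(a_w+2c_w)\bmod M$ for every such $w$. This preserves the distribution of the offsets and turns $f_R|_Q$ into $f_\emptyset|_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $R$ independently of the offsets, including each position independently with probability $1-e^{-3/k}$. Then $R$ misses any given $j$ positions with probability $e^{-3j/k}$.

Let $A=\{x:Z(x)\ge k\}$, so that $\mu(A)>4\eps$ by Lemma~\ref{lem:deep}. Each $x\in A$ lies outside $X_R$ with probability at most $e^{-3}$. By Markov's inequality, $\mu(X_R)\ge\mu(A)/2>2\eps$ except with probability $2e^{-3}<0.1$. By Lemma~\ref{lem:far}, $\dist_\cD(f_R,\MON)>\eps$ except with probability $0.11$. So any tester satisfies
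\[
\Pr[\text{accepts }f_R]\le\tfrac13+0.11<0.45,\qquad
\Pr[\text{accepts }f_\emptyset]\ge0.99\cdot\tfrac23=0.66.
\]

Suppose the tester makes at most $q\le k/8$ queries. Fixing its coins gives a decision tree. A leaf is reached exactly when the input takes prescribed values on a certain set $Q$ with $|Q|\le q$. By (b), with probability at least $e^{-3q/k}\ge e^{-3/8}$ no pair in $Q$ splits at a position in $R$. By Lemma~\ref{lem:same}, $f_R$ therefore reaches the leaf with at least $e^{-3/8}$ times the probability that $f_\emptyset$ does. Summing over accepting leaves and averaging over the coins gives
\[
\Pr[\text{accepts }f_R]\ge0.66\,e^{-3/8}>0.45,
\]
a contradiction. Thus the tester needs more than $k/8\ge\rho\Delta^*(\cD)/32$ queries.
\end{proof}

\end{document}
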